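\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=8.8in,width=6.45in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\title{\bf The Witten Index Across the Phases of\\ 3d $\mathcal N=2$ Chern-Simons-Matter Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

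\begin{document}
\maketitle

\begin{abstract}
We prove that the semi-classical Witten index of a 3d $\mathcal N=2$ Chern-Simons-matter theory, summed over its geometric, Landau-Ginzburg, hybrid and topological vacua, is the same in every phase, and we give a closed formula for it. The gauge group is any compact Lie group. The matter representation, the levels and the quasi-homogeneous superpotential are arbitrary. Each vacuum is counted with a weight that depends only on its low-energy gauge theory, and we show that this weight is the known number of torus ground states for finite, abelian and unitary Chern-Simons theories. The formula reduces the index to counts of Bethe vacua of abelian theories. For $U(1)$ theories we also determine how the twisted sectors of a 3d orbifold phase arise from the theory on $\RR^2\times S^1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Witten's study of two-dimensional gauged linear sigma models (GLSMs) \cite{Witten} showed that sigma models and Landau-Ginzburg (LG) orbifolds can be phases of one gauge theory, selected by the Fayet-Iliopoulos (FI) parameter. The first test of this picture is that all phases have the same Witten index. In three dimensions the test is more demanding. A phase now has several branches, each carrying a Chern-Simons theory for its unbroken gauge group, and both the branches and their levels change at a wall.

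The test has been carried out one family at a time. Intriligator and Seiberg \cite{IS} treated $U(1)$ and $SU(2)$ theories; see also \cite{Smilga}, and \cite{BFKX} for twisted indices of $U(1)$ theories. Gu, Pei and Zhang \cite{GPZ} included a superpotential. They found that the reduction of a 3d phase on a circle need not be the corresponding 2d phase, because a 3d orbifold has extra twisted sectors. For the GLSMs of $\PP^N[2]$ and $\PP^2[3]$ they checked that these sectors restore the equality of indices. Closset and Khlaif \cite{CK} listed the vacua of $U(N)$ SQCD at general levels, without superpotential, and confirmed the equality away from marginal levels. Further work has treated gerbes \cite{SZ} and the ranges of levels with no topological vacua \cite{HMSZ}. We know of no earlier result for general matter, even for a torus gauge group with a superpotential.

The goal of this paper is to prove the general statement. Our results are the following.
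\begin{itemize}
\item \textit{For any compact gauge group, matter representation, level and quasi-homogeneous superpotential, the weighted count of semi-classical vacua does not depend on the FI parameters. It is a rational combination of indices of abelian theories, with coefficients that depend only on the gauge group} (Theorem \ref{main}).
\item \textit{For any $U(1)$ theory of charged fields, the extra twisted sectors of a 3d phase sit at roots of unity in the holonomy around $S^1$. The number of Bethe vacua that flow into each sector at large radius is given by a sum of charges} (Proposition \ref{KK}).
\end{itemize}
For example, let $G$ be a product of unitary groups with Weyl group $\fS$, matter $V$, level $k$ and no superpotential. Then every phase has index
\begin{equation}\label{intro}
I=\frac1{|\fS|}\sum_{w\in\fS}\frac{\sgn(w)}{\ell(w)}\;d(T^w,V,k).
\end{equation}
Here $\ell(w)$ is the product of the cycle lengths of $w$, $T^w$ is the subtorus of the diagonal torus fixed by $w$, and $d$ is the generic number of Bethe vacua of the abelian theory with gauge group $T^w$.

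The physical input is the usual semi-classical rule: add the Euler characteristics of the branches, weighted by the index of the unbroken gauge theory. We define one weight for all unbroken groups. We prove that it equals the known index for finite groups and for Chern-Simons theories with groups between $\prod SU(n_j)$ and $\prod U(n_j)$. This covers every generic phase of a torus gauge theory, every orbifold branch, and every weakly coupled vacuum of a unitary quiver. For other vacua the theorem still holds, but we have not proved that the weight agrees with an independent count of states.

Several ingredients have precedents. The coefficients in (\ref{intro}) are those of the Manschot-Pioline-Sen formula for quiver moduli spaces \cite{MPS,RSW,BMP}, which is related to Martin's abelianization \cite{Martin}. Reduction to abelian subgroups is familiar for finite groups \cite{HKR}. We count Bethe vacua by the Puiseux series method of \cite{Bernstein,HS}, and we use tom Dieck's Euler ring \cite{tD} and integration with respect to the Euler characteristic \cite{Viro,Schapira}. The main new step is Lemma \ref{vanish}. It makes abelianization work orbit by orbit, and so allows singular quotients and arbitrary stabilizers.

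\subsection{Outline}
Section \ref{prelim} sets up the vacuum equations and defines the index of a phase. Section \ref{phases} proves the theorem, first for abelian groups and then in general, and works out examples. Section \ref{circle} concerns the theory on a circle, and section \ref{concl} lists open problems. Appendix \ref{appA} proves the facts about the Euler ring, and appendix \ref{appB} evaluates the weights.

\section{Preliminaries}\label{prelim}

\subsection{3d $\mathcal N=2$ GLSMs}
Let $G$ be a compact Lie group and $V$ a unitary representation, on which $\fg$ acts by Hermitian operators. The level is an invariant symmetric form $k$ on $\fg$ such that $k(a,b)+\frac12\tr_V(ab)$ is integral on the cocharacter lattice. The FI parameter $\zeta\in\fg^*$ is $G$-invariant. The superpotential $W$ is an invariant quasi-homogeneous polynomial, possibly zero. Real masses are set to zero.

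The topological action also assigns a phase $\varepsilon(g_1,g_2,g_3)$ to each flat connection on $T^3$. We allow $\varepsilon$ to be any locally constant, conjugation-invariant function on commuting triples with $\varepsilon(1,1,1)=1$. For products of unitary groups every commuting triple lies in a torus, so $\varepsilon\equiv1$.

For $\sigma\in\fg$, let $L=G_\sigma$ be its centralizer and let $V^\sigma=\ker\sigma$ be the massless matter. Integrating out the other fields gives \cite{IS,CK}
\begin{align}
F(\sigma)(a)&=\zeta(a)+k(\sigma,a)+\tfrac12\tr_V(|\sigma|a), &&a\in\fg,\\
K_\sigma(a,b)&=k(a,b)+\tfrac12\tr_V(\sgn(\sigma)ab), &&a,b\in\fl,
\end{align}
with $\sgn 0=0$. Both are $L$-invariant. Let $\mu(\phi)(a)=\langle\phi,a\phi\rangle$ be the moment map. For $X=V$ or $X=W^{-1}(1)$, the solutions of the D-term equations in $X$ form the spaces
\begin{equation}\label{vac}
\cM_\sigma(X)=\{\phi\in X\cap V^\sigma:\ \mu(\phi)=F(\sigma)\}/L .
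\end{equation}

At a solution the unbroken group is $H=L_\phi$. Since $\mu(\phi)$ vanishes on $[\fl,\fl]$, the $L$-orbit is isotropic. Hence
\begin{equation}\label{slice}
V^\sigma\cong(\fl/\fh)_\CC\oplus E
\end{equation}
as a representation of $H$. The first summand is eaten, and the low-energy theory has group $H$, matter $E$ and level $K_\sigma$. We call the solution \emph{weakly coupled} if the identity component $H^0$ acts trivially on $E$ and $K_\sigma$ is nondegenerate on $\fh$.

\subsection{Abelian theories on $\RR^2\times S^1$}
Let $A$ be a torus acting with charges $Q_i$, and put $\kappa=k+\frac12\sum_iQ_i\otimes Q_i$. The Bethe equations for $x\in A_\CC$ are
\begin{equation}\label{bethe}
q_a\prod_b x_b^{\kappa_{ab}}=\prod_i\left(1-y_ix^{Q_i}\right)^{Q_i^a},\qquad y_ix^{Q_i}\ne1 .
\end{equation}
Let $d(A,V,k)$ be the number of solutions for generic $y$ and $q$. With no charged matter it is $|\det k|$, the determinant being taken on the cocharacter lattice. For the trivial torus it is $1$. For any closed abelian subgroup $A\subset G$ we set
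\begin{equation}\label{nA}
n(A,V,k)=\varepsilon(A)\,|\pi_0A|^2\,d(A^0,V,k),
\end{equation}
where $\varepsilon(A)$ is the average of $\varepsilon$ over $A^3$. Representations and levels are restricted to subgroups without change of notation.

\subsection{The Euler ring}
All sets and maps below are semialgebraic. We write $\chi$ for the additive Euler characteristic, which is $(-1)^m$ on an open $m$-cell. It is the usual Euler characteristic on compact sets and on complex varieties, and $\chi([0,\infty))=0$. The integral $\int f\,d\chi=\sum_c c\,\chi(f^{-1}(c))$ obeys Fubini's theorem \cite{Viro,Schapira}.

For a compact Lie group $H$, let $\cU(H)$ be the rational vector space with one basis element $[H/A]$ for each conjugacy class of closed subgroups. An $H$-set $Y$ with orbit-type strata $Y_{(A)}$ has the class
\[
[Y]=\sum_{(A)}\chi\left(Y_{(A)}/H\right)[H/A].
\]
For an equivariant map $Y\to Z$ with fibers $Y_z$, Fubini's theorem gives
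\begin{equation}\label{fubini}
[Y]=\int_{Z/H}\Ind_{H_z}^H[Y_z]\,d\chi .
\end{equation}
It also shows that operations performed orbit by orbit descend to linear maps on $\cU(H)$. Cartesian product makes $\cU(H)$ a ring \cite{tD}. Restriction to a subgroup is a ring homomorphism. So is the map $\cU(H)\to\cU(H_\beta)$, $Y\mapsto Y^\beta$, which takes fixed points of $\beta\in\fh$.

Call a class \emph{abelian} if it is a combination of orbits $H/A$ with $A$ abelian. The next two lemmas are proved in appendix \ref{appA}.

\begin{lemma}\label{ulemma}
For each real representation $R$ of $H$ there is a unique abelian class $u(R)\in\cU(H)$ whose restriction to every closed abelian subgroup $A$ is
\begin{equation}\label{ures}
\prod_{\pm\alpha}\left(1-[A/\ker\alpha]\right).
\end{equation}
The product runs, with multiplicity, over the pairs of opposite characters in $R_\CC$ with $\alpha(A)=U(1)$. These classes commute with restriction, and
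\[
u(R\oplus R')=u(R)\,u(R'),\qquad u(R)^\beta=u(R^\beta).
\]
If $H$ is a product of unitary groups, then in the notation of (\ref{intro})
\begin{equation}\label{unitary}
u(\fh)=\frac1{|\fS|}\sum_{w\in\fS}\frac{\sgn(w)}{\ell(w)}\,[H/T^w].
\end{equation}
\end{lemma}

\begin{lemma}\label{vanish}
Let $L$ be a compact Lie group and $H$ a closed subgroup fixing $\xi\in\fl^*$. Let $P_\xi:\cU(L)\to\cU(H)$ send an $L$-set $Y$ to the set of $y\in Y$ such that $\xi$ vanishes on the stabilizer algebra $\fl_y$. If $\xi\neq0$, then $P_\xi(u(\fl))=0$.
\end{lemma}

\subsection{The Witten index of a phase}
Given matter $E$ and a level $K$ for $H\subset G$, define a linear functional on abelian classes by $\langle[H/A]\rangle_{E,K}=n(A,E,K)$. The \emph{weight} of the gauge theory $(H,E,K)$ is
\begin{equation}\label{nH}
n(H,E,K)=\langle u(\fh)\rangle_{E,K}.
\end{equation}
For abelian $H$ we have $u(\fh)=1$, so this agrees with (\ref{nA}). Appendix \ref{appB} proves the following.

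\begin{proposition}\label{weights}
(a) If $H$ is finite, then
\[
n=\frac1{|H|}\sum_{\text{commuting }g_1,g_2,g_3}\varepsilon(g_1,g_2,g_3).
\]
(b) Let $\varepsilon\equiv1$ and $\prod_jSU(n_j)\subset H\subset\prod_jU(n_j)$, and suppose $H^0$ acts trivially on $E$. Let $Z$ be the center of $H$ and $k_j$ the level of $SU(n_j)$. Then
\begin{equation}\label{CS}
n=|\pi_0Z|^2\,\bigl|\det K|_{Z^0}\bigr|\prod_{j:\,n_j>1}\frac1{n_j^2}\binom{|k_j|-1}{n_j-1}.
\end{equation}
\end{proposition}

Part (a) is the Dijkgraaf-Witten partition function on $T^3$ \cite{DW}. Part (b) is the index of the $\mathcal N=2$ Chern-Simons theory. For $H=\prod U(n_j)$ it is \cite[eq.~(2.12)]{CK}, and the other groups are obtained from that case by adding $U(1)$ Lagrange multipliers.

The index of the phase at $\zeta$ is now
\begin{equation}\label{index}
I_\zeta=I_\zeta(V)-I_\zeta\left(W^{-1}(1)\right),\qquad
I_\zeta(X)=\sum_{[\sigma]\in\fg/G}\int_{\cM_\sigma(X)}n(H,E,K_\sigma)\,d\chi .
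\end{equation}
The subtraction is the standard effect of a superpotential, whose ground states are the cohomology relative to a nonzero fiber of $W$ (see e.g.\ \cite{FJR}). For a hypersurface $Y\subset\PP^N$ the geometric branch gives $\chi(\PP^N)-\chi(\PP^N\setminus Y)=\chi(Y)$. For an LG orbifold $E/H$ with $\varepsilon\equiv 1$ one gets
\[
\frac1{|H|}\sum_{\text{commuting }g_1,g_2,g_3}\left(1-\chi\left(W^{-1}(1)\cap E^{g_1,g_2,g_3}\right)\right).
\]
This gives $\frac12((-1)^{N+1}+7)$ for $\PP^N[2]$ and $6$ for $\PP^2[3]$, the values found in \cite{GPZ}. For a hybrid branch of SQCD, (\ref{index}) is the product rule of \cite{CK}.

\section{Phases of theories with arbitrary matter and superpotential}\label{phases}

For an abelian subgroup $A\subset G$, choose an orthonormal basis of $V$ consisting of eigenvectors, with charges $Q_i\in\fa^*$. For a set $J$ of fields, let $V_J\cong(\CC^*)^J$ be the set of vectors with support exactly $J$, and let $A_J$ be their stabilizer. Call $J$ \emph{balanced} if $\sum_{i\in J}c_iQ_i=0$ for some strictly positive numbers $c_i$. The empty set is balanced.

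\begin{theorem}\label{main}
Write $u(\fg)=\sum_Ae_A[G/A]$, and let $X=V$ or $W^{-1}(1)$. For every $\zeta$, the integrand in (\ref{index}) vanishes for all but finitely many $[\sigma]$, and
\begin{equation}\label{formula}
I_\zeta(X)=\sum_Ae_A\sum_{J\ \mathrm{balanced}}\chi\bigl((X\cap V_J)/A_\CC\bigr)\;n(A_J,V,k).
\end{equation}
In particular, $I_\zeta$ is independent of $\zeta$.
\end{theorem}

For $X=V$ only $J=\emptyset$ contributes, because the other quotients are tori of positive dimension. So $I_\zeta(V)=n(G,V,k)$, and (\ref{unitary}) gives (\ref{intro}). The theorem does not assume that $\zeta$ is generic. This matters for the proof, since a $G$-invariant $\zeta$ often lies on a wall of the abelian theories.

\subsection{The abelian case}
Let the gauge group be an abelian group $A$. A \emph{basic solution} is a pair $(\sigma,B)$ such that the charges $Q_i$, $i\in B$, are linearly independent, vanish on $\sigma$, and satisfy
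\[
F(\sigma)=\sum_{i\in B}s_iQ_i\qquad\text{with all }s_i>0 .
\]

\begin{lemma}\label{trop}
For every $\zeta$,
\begin{equation}\label{tropeq}
n(A,V,k)=\sum_{(\sigma,B)\ \mathrm{basic}}n(A_B,V^\sigma,K_\sigma),
\end{equation}
and only finitely many terms are nonzero. Moreover, if $\alpha$ is a character with $\alpha(A)=U(1)$, then
\begin{equation}\label{pair}
n(A,V\oplus\CC_\alpha\oplus\CC_{-\alpha},k)=n(A,V,k)+n(\ker\alpha,V,k).
\end{equation}
\end{lemma}

\begin{proof}
For independent $B$ the map $A^0\to U(1)^B$ is onto, so $A_B$ meets every component of $A$. Therefore
\begin{equation}\label{pi0}
|\pi_0A_B|=|\pi_0A|\,|\pi_0(A^0)_B|,\qquad \varepsilon(A_B)=\varepsilon(A).
\end{equation}
So it suffices to prove (\ref{tropeq}) when $A$ is a torus. Let $\Lambda$ be its cocharacter lattice and $\Lambda_B=\Lambda\cap\fa_B$.

\emph{Step 1: generic FI parameters.} On a face $C$ of the arrangement of hyperplanes $Q_i=0$, the level $K_\sigma=K_C$ and the set of massless fields are constant. For an independent set $B$ of massless fields, consider the linear map
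\[
\mathrm{span}(C)\times\RR^B\to\fa^*,\qquad(\sigma,s)\mapsto\sum_{i\in B} s_iQ_i-K_C\,\sigma .
\]
Basic solutions are the preimages of $\zeta$ in $C\times\RR_{>0}^B$. Call $\zeta$ generic if it avoids the images of all those maps that are not onto.

The source has dimension at most $\dim A$, so a surjective map is an isomorphism. In that case the charges in $B$ span all the massless charges, and $K_C$ is nondegenerate on $\fa_B$. For generic $\zeta$ there are thus finitely many basic solutions. They depend linearly on $\zeta$, and their weights are
\begin{equation}\label{genweight}
|\pi_0A_B|^2\,\bigl|\det K_\sigma|_{\Lambda_B}\bigr| .
\end{equation}
The boundary of $C\times\RR_{>0}^B$ maps to non-generic points, so the set of pairs $(C,B)$ that occur is locally constant in $\zeta$.

\emph{Step 2: counting Bethe vacua.} Take $y$ generic. In particular, the equations $y_ix^{Q_i}=1$, $i\in B$, have no solution when the charges in $B$ are dependent. We solve (\ref{bethe}) over the field of Puiseux series in $t$, with $q=t^\zeta$. By Step 1 we may move $\zeta$ slightly, so that it is rational and $q$ avoids any given hypersurface defined over $\CC$. The number of solutions is then $d(A,V,k)$.

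Write a solution as $x=t^\sigma\tilde x$, where $\tilde x$ has a value $x_0\in A_\CC$ at $t=0$. The series $1-y_ix^{Q_i}$ has order $\min(0,Q_i(\sigma))+s_i$ with $s_i\geq0$. We have $s_i>0$ exactly when $Q_i(\sigma)=0$ and $y_ix_0^{Q_i}=1$. The set $B$ of such $i$ is independent, by the choice of $y$. Comparing orders in (\ref{bethe}) gives $F(\sigma)=\sum s_iQ_i$. So $(\sigma,B)$ is basic.

Conversely, fix a basic solution and introduce units $v_i$ by $y_i\tilde x^{Q_i}=1-t^{s_i}v_i$ for $i\in B$. At $t=0$ the equations become
\[
y_ix_0^{Q_i}=1\ \ (i\in B),\qquad
x_0^{\kappa'}\prod_{i\in B}v_i^{-Q_i}=c\prod_{j\notin B,\ Q_j(\sigma)=0}\left(1-y_jx_0^{Q_j}\right)^{Q_j}.
\]
Here $c$ is a constant, and $\kappa'=\kappa-\sum_{Q_i(\sigma)<0}Q_i\otimes Q_i$ agrees with $K_\sigma$ on $\fa_B$.

The first equations define $|\pi_0A_B|$ cosets of $(A_B^0)_\CC$. On each coset the factors on the right of the last equation are nonzero constants, because those $Q_j$ lie in the span of the charges in $B$. The left side is a translate of a homomorphism from $(A_B^0)_\CC\times(\CC^*)^B$ to the dual torus. Its degree is
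\[
\Bigl[\Lambda^*:\kappa'\Lambda_B+\sum_{i\in B}\ZZ Q_i\Bigr]=|\pi_0A_B|\,\bigl|\det K_\sigma|_{\Lambda_B}\bigr|,
\]
as one sees by restricting characters to $\Lambda_B$. All these roots are simple, so each lifts uniquely by Hensel's lemma. Their total number is (\ref{genweight}). This proves (\ref{tropeq}) for generic $\zeta$.

\emph{Step 3: arbitrary FI parameters.} Only finitely many theories of the form $(A_B^0,V^\sigma,K_\sigma)$ exist. Choose $\eta\in\fa^*$ generic for all of them and for the original theory. For small $\delta>0$ the parameter $\zeta+\delta\eta$ is generic. Its basic solutions have the form $(\sigma+\delta\sigma',\tilde B)$, with coefficients $s+\delta s'$. Let $B\subset\tilde B$ be the support of $s$. For small $\delta$,
\[
F_{\zeta+\delta\eta}(\sigma+\delta\sigma')=F_\zeta(\sigma)+\delta\Bigl(\eta+K_\sigma\sigma'+\tfrac12\sum_{Q_i(\sigma)=0}Q_i\,|Q_i(\sigma')|\Bigr).
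\]
At order zero, $(\sigma,B)$ is basic at $\zeta$. At first order the $s_i'$ with $i\in B$ are unconstrained. The remaining condition is that $(\sigma',\tilde B\setminus B)$ be basic for $(A_B^0,V^\sigma,K_\sigma)$ with FI parameter $\eta$. Conversely, any two such pairs give a basic solution for all small $\delta$. By (\ref{pi0}) and Step 2, the solutions that tend to a given $(\sigma,B)$ have total weight $n(A_B,V^\sigma,K_\sigma)$. This proves (\ref{tropeq}) and the finiteness.

\emph{Step 4: proof of (\ref{pair}).} Adding the fields $\pm\alpha$ changes neither $F$ nor $K_\sigma$. Take $\zeta$ generic for the enlarged theory. The basic solutions that use neither new field sum to $n(A,V,k)$. Each of the others uses exactly one new field and restricts to a basic solution $(\sigma,B')$ for $\ker\alpha$, of the same weight. Conversely, for such a pair we have $F(\sigma)-\sum_{B'}s_iQ_i=c\,\alpha$ with $c$ real. If $c$ were zero, $(\sigma,B')$ would be basic without spanning the massless charge $\alpha$, contrary to Step 1. The sign of $c$ therefore selects exactly one of the new fields.
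\end{proof}

Any nonnegative combination of charges is a positive combination of an independent subset of them. So Step 1 also shows that all solutions of an abelian theory are weakly coupled at generic $\zeta$.

\begin{proof}[Proof of Theorem \ref{main} for abelian $G=A$]
The eaten fields are neutral under the unbroken group, so we may use $V^\sigma$ in place of $E$. On each $A_\CC$-orbit in $V_S$, the moment map identifies the set of $A$-orbits with the cone $C_S=\sum_{i\in S}\RR_{>0}Q_i$. Stratifying (\ref{vac}) by the support $S$ therefore gives
\[
I_\zeta(X)=\sum_S\chi\bigl((X\cap V_S)/A_\CC\bigr)\sum_{\sigma\in\fa_S,\ F(\sigma)\in C_S}n(A_S,V^\sigma,K_\sigma).
\]
In the inner sum $(\sigma,\emptyset)$ is basic for the group $A_S$, so only finitely many terms are nonzero.

Let $J$ be the largest balanced subset of $S$, and let $B=S\setminus J$. An invariant monomial in the fields of $S$ has balanced support. So on $V_S$ the superpotential depends only on the fields in $J$. Hence $(X\cap V_S)/A_\CC$ fibers over $(X\cap V_J)/A_\CC$, with fiber the connected torus $(\CC^*)^B/(A_J)_\CC$. This torus is a point if the charges in $B$ are independent on $\fa_J$. Otherwise it has $\chi=0$.

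Conversely, if $J$ is balanced and $B$ is independent on $\fa_J$, then $J$ is the largest balanced subset of $J\cup B$. The cone $C_J$ is the whole annihilator of $\fa_J$. So the conditions in the inner sum say exactly that $(\sigma,B)$ is basic for the group $A_J$. For fixed $J$, Lemma \ref{trop} evaluates the sum over $(\sigma,B)$ as $n(A_J,V,k)$. This is (\ref{formula}).
\end{proof}

\subsection{The non-abelian case}
We first show that the weight respects the Higgs mechanism.

\begin{lemma}\label{higgs}
For an abelian class $z\in\cU(H)$ and a real representation $R$,
\[
\langle z\,u(R)\rangle_{E\oplus R_\CC,K}=\langle z\rangle_{E,K}.
\]
\end{lemma}

\begin{proof}
Since $[H/A]\,u(R)=\Ind_A^H\Res_Au(R)$, we may assume that $H=A$ is abelian. Characters that are trivial on $A^0$ affect neither side. By (\ref{ures}) we can treat the other characters one pair $\pm\alpha$ at a time. The same induction formula then reduces the claim to $z=1$, for $A$ and each of its closed subgroups. If $\alpha$ has finite image on the subgroup there is nothing to prove. Otherwise the claim is (\ref{pair}).
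\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I^A_\zeta(X)$ be the index of the theory with gauge group $A$ and the restricted data. Its moment map and its function $F$ are the restrictions of those of $G$. By the abelian case, the right side of (\ref{formula}) is $\sum_Ae_AI_\zeta^A(X)$. We show that this equals $I_\zeta(X)$.

Put $\xi=\mu(\phi)-F(\sigma)$. For $Y=G/A$, the space of all solutions of the $A$-theory is
\[
\{(y,\sigma,\phi)\in Y\times\fg\times X:\ \sigma\in\fg_y,\ \sigma\phi=0,\ \xi|_{\fg_y}=0\}/G,
\]
and the weight of a point is $n(G_y\cap G_\phi,V^\sigma,K_\sigma)$. We integrate first along the map that forgets $y$.

Fix $(\sigma,\phi)$ with $\sigma\phi=0$, and put $L=G_\sigma$ and $H=L_\phi$. If $y\in Y^\sigma$, then $G_y\subset L$, because $G_y$ is abelian. So the fiber is $P_\xi(Y^\sigma)/H$, and the weight at $y$ is $n(H_y,V^\sigma,K_\sigma)$. Multiply by $e_A$ and sum over $A$. By Lemma \ref{ulemma}, the fiber integrals add up to
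\begin{equation}\label{fiber}
\bigl\langle P_\xi\bigl(u(\fg)^\sigma\bigr)\bigr\rangle_{V^\sigma,K_\sigma}=\bigl\langle P_\xi\bigl(u(\fl)\bigr)\bigr\rangle_{V^\sigma,K_\sigma}.
\end{equation}

The covector $\xi$ is fixed by $H$, which contains the one-parameter group generated by $\sigma$. Hence $\xi$ vanishes on $\fl$ only if $\xi=0$. By Lemma \ref{vanish}, (\ref{fiber}) is therefore zero unless the full D-term equation $\mu(\phi)=F(\sigma)$ holds. When it holds, $P_\xi$ is restriction to $H$. Then (\ref{slice}) and Lemma \ref{higgs} turn (\ref{fiber}) into
\[
\bigl\langle u(\fh)\,u(\fl/\fh)\bigr\rangle_{E\oplus(\fl/\fh)_\CC,K_\sigma}=n(H,E,K_\sigma).
\]
The remaining integral over $(\sigma,\phi)$ is $I_\zeta(X)$. Finally, the abelian weights vanish outside finitely many adjoint orbits of $\sigma$, so the same is true of (\ref{fiber}).
\end{proof}

\subsection{Examples}

\subsubsection{$U(1)$ GLSMs}
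Assume all charges are nonzero. Let $I^{\rm 3d}_\pm$ be the contribution of the branch $\sigma=0$ for $\pm\zeta>0$. The half-lines $\pm\sigma>0$ have levels $k_\pm=k\pm\frac12\sum Q_i|Q_i|$. The positive one carries $|k_+|$ topological vacua if $\zeta k_+<0$, and the negative one carries $|k_-|$ if $\zeta k_->0$. So the phase $\zeta<0$ has $k_+-k_-$ more topological vacua than the phase $\zeta>0$. The theorem gives
\begin{equation}\label{rankone}
I^{\rm 3d}_+-I^{\rm 3d}_-=\sum_iQ_i|Q_i|
\end{equation}
for every superpotential and level. The right side is $N-3$ for $\PP^N[2]$ and $-6$ for $\PP^2[3]$, the two cases checked in \cite{GPZ}.

For a Calabi-Yau complete intersection of degrees $d_j$ in projective space, the LG or hybrid branch exceeds the geometric one by $\sum_jd_j(d_j-1)$. For the quintic the two numbers are $\frac15(-4^5+124)=-180$ and $-200$.

\subsubsection{GLSM for binary cubics}
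Take $G=U(2)$, $V=\mathrm{Sym}^3\CC^2$, $W=0$ and $k=-\frac12\tr_V$. The weights $\rho$ of $V$ are $(3,0)$, $(2,1)$, $(1,2)$, $(0,3)$, and
\[
F(\sigma)=\zeta\,(1,1)+\sum_{\rho(\sigma)<0}|\rho(\sigma)|\,\rho .
\]
For $\zeta\ne0$ there are three kinds of vacua.
\begin{itemize}
\item At $\sigma=0$ we need $\zeta>0$. The only solution is the orbit of a multiple of $x^3+y^3$. Its stabilizer is the non-abelian group $S_3\times\ZZ_3$, of weight $8\cdot9=72$.
\item If $\sigma\neq0$ and $\phi\neq0$, then up to the Weyl group $\sigma$ is a positive multiple of $(0,1)$, $(0,-1)$, $(1,-2)$ or $(-1,2)$. The sum in $F$ is the same multiple of $(0,0)$, $(4,14)$, $(3,24)$ or $(9,0)$. Only in the last case can $F$ be a positive multiple of the massless weight. This needs $\zeta>0$ and leaves $U(1)_{-9}$ unbroken.
\item If $\phi=0$, then $F=0$ forces $\zeta<0$ and $\sigma_1=\sigma_2<0$. The group $U(2)$ is unbroken, with $SU(2)$ level $-10$ and level $-36$ on the center. By (\ref{CS}) its weight is $36\cdot9/4=81$.
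\end{itemize}
The two phases give $72+9=81$ and $81$. The diagonal torus has $d=14^2-4^2=180$ and the center has $d=36$, so (\ref{intro}) gives $\frac12(180-\frac12\cdot36)=81$ as well.

\subsubsection{GLSM for the R\o dland threefolds}
Take $G=U(2)$ with seven fundamentals $\Phi$, seven fields $P$ in $\det^{-1}$, and a generic cubic superpotential of the form $P\,\Phi\wedge\Phi$ \cite{Rodland,HT}. Choose $k(a,b)=\frac12\tr(ab)+\frac12\tr a\,\tr b$. With $s=\sigma_1+\sigma_2$,
\[
F_a=\zeta+\tfrac12\sigma_a+\tfrac72|\sigma_a|+\tfrac12s-\tfrac72|s| .
\]
Suppose $\sigma\ne0$. If $s=0$, the equations require $F_1=F_2$, which fails. If $\sigma_2=0$, they require $F_1=0\leq F_2$, which also fails, and likewise for $\sigma_1=0$. So all matter is massive and $F=0$. For $\zeta>0$ there are $U(2)$ vacua along $(1,1)$ and $(-1,-1)$. Their $SU(2)$ and central levels are $(4,-4)$ and $(-3,10)$, so their weights are $3$ and $5$. For $\zeta<0$ there is one $U(1)^2$ vacuum, along $(3,-4)$, with level $\left(\begin{smallmatrix}8&4\\4&1\end{smallmatrix}\right)$ and weight $8$.

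At $\sigma=0$ and $\zeta>0$, the space $\cM_0(V)$ is a vector bundle over $\mathrm{Gr}(2,7)$, with $\chi=21$. The Calabi-Yau threefold has $\chi=-98$, so the locus $W=1$ has $\chi=119$. For $\zeta<0$ the zero section is replaced by $\PP^6$, and the locus $W=1$ is unchanged. Along $\PP^6$ there is a strongly coupled $SU(2)_{1/2}$ theory with seven doublets. By (\ref{pair}) and (\ref{sub}) below, its weight is $\frac12\cdot8-\frac14\cdot4=3$, which agrees with the $SU(2)$ index of \cite{IS}. The two phases give
\[
(21-119)+3+5=-90=(7\cdot3-119)+8 .
\]

\section{Twisted sectors after KK reduction}\label{circle}

Let $H$ be finite and $\varepsilon\equiv1$. The weight in Proposition \ref{weights}(a) is a sum over conjugacy classes $[g]$ of the number of conjugacy classes of the centralizer of $g$. The term $g=1$ is the weight of a 2d orbifold. So the 3d and 2d weights agree only when $H$ is trivial, and the difference comes from nontrivial holonomy around the circle. Sums over such holonomies appear in \cite{ARW,HLY,SZ}.

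It was left open in \cite{GPZ} how the extra states of an LG orbifold are related to the theory at finite radius. For $U(1)$ theories we can answer this at the level of indices. Assume again that all $Q_i\neq0$. For $g\in U(1)$, let $I_\pm^{\rm 2d}(g)$ be the index of the Higgs branch of the 2d GLSM made of the fields fixed by $g$. It is the $\sigma=0$ term of (\ref{index}) for those fields, with weight $|H|$ in place of $|H|^2$. Let $\nu_\pm(g)$ be the number of solutions of (\ref{bethe}), at $y_i=1$ and $q=e^{-2\pi R\zeta}$ with $\pm\zeta>0$, that tend to $x=g$ as the radius $R\to\infty$.

\begin{proposition}\label{KK}
Put $b(g)=\sum_{i:\,g^{Q_i}=1}Q_i$. For every level and superpotential,
\[
I^{\rm 3d}_\pm=\sum_gI^{\rm 2d}_\pm(g),\qquad
\nu_\pm(g)=\max(\pm b(g),0),\qquad
I^{\rm 2d}_+(g)-\nu_+(g)=I^{\rm 2d}_-(g)-\nu_-(g).
\]
\end{proposition}

\begin{proof}
The first equation follows from $|H|^2=\sum_{g\in H}|H|$.

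The Bethe equation is $q=x^{-\kappa}\prod_i(1-x^{Q_i})^{Q_i}$, and its right side has order $b(g)$ at $x=g$. Since $q\to0$ for $\zeta>0$ and $q\to\infty$ for $\zeta<0$, the second equation follows.

For the third, stratify by support. Supports containing charges of both signs occur in both phases, with equal contributions. On the other strata $W=0$, and the quotient has $\chi=0$ unless the support is a single field. That field contributes $|Q_i|$ in the phase with $Q_i\zeta>0$. Hence $I_+^{\rm 2d}(g)-I_-^{\rm 2d}(g)=b(g)=\nu_+(g)-\nu_-(g)$.
\end{proof}

So the index of sector $g$ has two parts. One is common to both phases, and the other counts the Bethe vacua that converge to $x=g$. Summing $b(g)$ over $g$ gives (\ref{rankone}) again.

For $\PP^N[2]$ we have $b(-1)=-2$, so the two extra LG states correspond to the two Bethe vacua that approach $x=-1$. For $\PP^2[3]$ the six extra states come three each from $x=e^{\pm2\pi i/3}$. For $W\PP_{[l,\dots,l]}$ every $l$-th root of unity fixes all the fields, which gives the $l$ identical sectors of \cite{GPZ}.

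\section{Conclusions and future directions}\label{concl}

We have shown that the weighted count of vacua is the same in all phases of a 3d $\mathcal N=2$ GLSM, and that it is computed by abelian Bethe equations.

Two questions remain. The first is to compare the weight (\ref{nH}) with a direct quantization when the unbroken group is not covered by Proposition \ref{weights}, or when charged matter stays massless. If there is a non-compact Coulomb branch, the weight is still defined but need not count normalizable states. The second is to lift Theorem \ref{main} to an isomorphism between the spaces of ground states on $T^2$, compatible with $SL(2,\ZZ)$.

\appendix
\section{Abelian classes in the Euler ring}\label{appA}

\subsection{A unit for abelian classes}
Let $G=U(N)$, with diagonal torus $T$. We claim that there are rational numbers $a_1=1,a_2,a_3,\dots$, independent of $N$, such that
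\begin{equation}\label{iota}
\iota=\frac1{N!}\sum_{w\in S_N}a_w\,[G/T^w],\qquad a_w=\prod_{\text{cycles }c\text{ of }w}a_{|c|},
\end{equation}
restricts to $1\in\cU(T)$.

A stabilizer $T\cap gT^wg^{-1}$ is the unitary group of a unital $*$-algebra of diagonal matrices. So it is the torus $T_\pi$ of matrices that are constant on the blocks of some set partition $\pi$. Let $\gamma(w)$ be the Euler characteristic of the $T$-quotient of the locus in $G/T^w$ whose stabilizer is the center. Put $\Gamma_N=\frac1{N!}\sum_wa_w\gamma(w)$.

The point $gT^w$ is fixed by $T_\pi$ exactly when, for each block $B$, the subspace $g^{-1}\CC^B$ is a sum of coordinate subspaces of cycles of $w$. The fixed locus is therefore a disjoint union of products $\prod_BU(|B|)/T^{w_B}$. There is one product for each assignment of cycles to blocks with total length $|B|$ in block $B$. The stabilizer equals $T_\pi$ when it is central in each factor. Summing over $w$ and the assignments, the coefficient of $[T/T_\pi]$ in $\Res_T\iota$ is
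\[
\frac1{N!}\cdot\frac{N!}{\prod_B|B|!}\prod_B\sum_{w_B\in S_{|B|}}a_{w_B}\gamma(w_B)=\prod_B\Gamma_{|B|}.
\]
We have $\Gamma_1=1$. For an $N$-cycle, $\gamma=\chi(T\backslash G)=N!$. So $\Gamma_N$ is $(N-1)!\,a_N$ plus a polynomial in $a_1,\dots,a_{N-1}$. We choose the $a_N$ recursively so that $\Gamma_N=0$ for $N\geq2$. This proves the claim.

Every abelian subgroup of $U(N)$ is conjugate into $T$. Any compact Lie group $H$ embeds in some $U(N)$. Restricting $\iota$ then gives an abelian class $\iota_H=\sum_Ac_A[H/A]$ that restricts to $1$ on every abelian subgroup. For any class $z$ we have $[H/A]\,z=\Ind_A^H\Res_Az$. If $z$ is abelian, using this twice gives
\[
z=\iota_H\,z=\sum_Ac_A\Ind_A^H\Res_Az .
\]
Thus the abelian classes form an ideal with unit $\iota_H$, and \emph{an abelian class is determined by its restrictions to abelian subgroups}. In particular $\iota_H$ does not depend on the embedding. For a product of unitary groups it is the product of the classes (\ref{iota}).

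Finally, let $\beta\in\fh$ and let $A\subset H_\beta$ be abelian. The closed group generated by $A$ and $\beta$ is abelian, so $\iota_H$ restricts to a point on it. Taking fixed points shows that the abelian class $(\iota_H)^\beta$ restricts to $1$ on $A$. Hence $(\iota_H)^\beta=\iota_{H_\beta}$.

\subsection{The classes $u(R)$}
Let $\alpha$ be a character of an abelian group $A$, and let $S_\alpha$ be the unit circle in $\CC_\alpha$. Then $[\CC_\alpha]=1-[S_\alpha]$. The class $[S_\alpha]=[S_{-\alpha}]$ is $[A/\ker\alpha]$ if $\alpha$ is onto. Otherwise it is zero, because $S_\alpha/A$ is a circle. Also $[S_\alpha]^2=0$, because $S_\alpha\times S_\alpha$ is the product of $S_\alpha$ and a circle with trivial action.

It follows that $([R_\CC]-1)^{\dim R+1}$ restricts to zero on all abelian subgroups. So $\iota_H([R_\CC]-1)$ is nilpotent, and we may define
\[
u(R)=\iota_H\sum_{m\geq0}\binom{1/2}{m}\left([R_\CC]-1\right)^m .
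\]
Its restriction to $A$ is the unipotent square root of $\prod_\alpha(1-[S_\alpha])$, which is (\ref{ures}). Uniqueness, multiplicativity and compatibility with restriction can be checked on abelian subgroups, where they are clear. Applying the fixed-point homomorphism to the series gives $u(R)^\beta=u(R^\beta)$. This proves Lemma \ref{ulemma} except for (\ref{unitary}).

We need two more properties. The class $u(R)$ is invertible in the ring of abelian classes, since it differs from $\iota_H$ by a nilpotent element. If $R$ has an invariant complex structure, then $u(R)=\iota_H[R]$, by (\ref{ures}).

\subsection{Proof of Lemma \ref{vanish}}
The argument is an equivariant form of the Fourier transform of constructible functions. Define $D[L/A]=(-1)^{\dim A}[L/A]$, and consider the abelian class
\[
f=[\fl]\,u(\fl)^{-1}\in\cU(L).
\]
For $\beta\in\fl$, the adjoint action of $\beta$ gives $\fl/\fl^\beta$ an $L_\beta$-invariant complex structure. So this summand cancels from the restriction of $f$ to $L_\beta$:
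\begin{equation}\label{const}
\Res_{L_\beta}f=[\fl^\beta]\,u(\fl^\beta)^{-1}=f^\beta .
\end{equation}

Put $\fl_+=\{\beta\in\fl:\xi(\beta)\geq0\}$. For $Y=L/A$ with $A$ abelian, consider the $H$-set
\[
Y_+=\{(y,\beta)\in Y\times\fl_+:\ \beta\in\fl_y\}.
\]
We compute its class from (\ref{fubini}) in two ways.

The fiber over $y$ is all of $\fl_y$ if $\xi$ vanishes on $\fl_y$. Otherwise it is a closed half-space, with $\chi=0$. The stabilizer acts trivially on the fiber, because $L_y$ is abelian. Hence $[Y_+]=P_\xi(D[Y])$.

The fiber over $\beta$ is $Y^\beta$. Extending linearly from orbits to $f$ and using (\ref{const}), we obtain
\begin{equation}\label{fourier}
P_\xi(Df)=\int_{\fl_+/H}\Ind_{H_\beta}^H\Res_{H_\beta}f\;d\chi=[\fl_+]\,\Res_Hf .
\end{equation}

First take $\xi=0$ and $H=L$. Then (\ref{fourier}) says
\[
Df=[\fl]\,f=[\fl_\CC]\,u(\fl)^{-1}=u(\fl).
\]
Now take $\xi\ne0$. Then $\fl_+\cong\ker\xi\times[0,\infty)$, with $H$ acting trivially on the second factor. So $[\fl_+]=0$, and (\ref{fourier}) gives $P_\xi(u(\fl))=0$. \qed

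\subsection{Unitary groups}
Let $L$ be a product of unitary groups, of rank $r$. As a representation of $T$, $\fl$ is $\RR^r$ plus a complex representation. Every abelian subgroup is conjugate into $T$, so $f=(-1)^r\iota_L$. Since $(-1)^{r-\dim T^w}=\sgn(w)$,
\[
u(\fl)=Df=\frac1{|\fS|}\sum_w\sgn(w)\,a_w\,[L/T^w].
\]

To find the $a_m$, apply Lemma \ref{vanish} to $L=U(N)$ with $N\geq2$. Take $\xi(\beta)=N\beta_{11}-\tr\beta$ and $H=U(1)\times U(N-1)$. Then $P_\xi(L/T^w)/H$ is the $T^w$-quotient of the set of vectors in $\CC^N$ whose component along each cycle $c$ has squared norm $|c|/N$. This quotient is $\prod_c\PP^{|c|-1}$, with Euler characteristic $\ell(w)$. Summing the coefficients of $P_\xi(u(\fl))=0$ gives
\[
\sum_{w\in S_N}\sgn(w)\,a_w\,\ell(w)=0\qquad(N\geq2).
\]
Together with $a_1=1$, these equations determine the $a_m$ recursively. They are solved by $a_m=1/m$, which proves (\ref{unitary}).

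\section{The weights of topological theories}\label{appB}

We prove Proposition \ref{weights}.

(a) For finite $H$ we have $u(\fh)=\iota_H$. Consider the linear functional
\[
[Y]\mapsto\frac1{|H|}\sum_{\text{commuting }g_1,g_2,g_3}\varepsilon(g_1,g_2,g_3)\,\chi\left(Y^{g_1,g_2,g_3}\right).
\]
On $H/A$ with $A$ abelian it gives $\varepsilon(A)|A|^2$. So it agrees with $\langle\,\cdot\,\rangle_{E,K}$ on abelian classes. A commuting triple generates an abelian group, on which $\iota_H$ restricts to a point. So for $\iota_H$ every Euler characteristic in the sum is $1$.

(b) Put $\hat H=\prod_jU(n_j)$, with center $\hat Z$. The group $H$ acts trivially on $\hat\fh/\fh$, so $u(\fh)$ is the restriction of $u(\hat\fh)$. Since $H\hat Z=\hat H$, we have $\hat H/T^w=H/(H\cap T^w)$. By (\ref{unitary}), for any $E$,
\begin{equation}\label{sub}
n(H,E,K)=\frac1{|\fS|}\sum_{w\in\fS}\frac{\sgn(w)}{\ell(w)}\;n(H\cap T^w,E,K).
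\end{equation}

Now let $H^0$ act trivially on $E$. Give $\hat H$ the trace metric, normalized so that $U(1)$ has length one. For abelian $A\subset H$, the weight $n(A,E,K)$ is $\vol(A)^2$ times the absolute determinant of $K$ in an orthonormal basis of $\fa$.

Both $T^w$ and $\hat Z$ map onto $\hat H/H$, with the same quotient metric. The kernels are $H\cap T^w$ and $Z$. Hence
\[
\frac{\vol(H\cap T^w)^2}{\vol(Z)^2}=\frac{\vol(T^w)^2}{\vol(\hat Z)^2}=\frac{\ell(w)}{\prod_jn_j}.
\]
Let $c_j(w)$ be the number of cycles of $w$ in the $j$-th factor. The Lie algebra of $H\cap T^w$ is the sum of that of $Z$ and a subspace of dimension $c_j(w)-1$ in each $\mathfrak{su}(n_j)$. These summands are orthogonal for the metric and for $K$, and on $\mathfrak{su}(n_j)$ the form $K$ is $k_j$ times the metric. Therefore
\[
n(H\cap T^w,E,K)=n(Z,E,K)\;\ell(w)\prod_j\frac{|k_j|^{c_j(w)-1}}{n_j}.
\]
Substitute this in (\ref{sub}) and use the identity
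\[
\frac1{m!}\sum_{w\in S_m}\sgn(w)\,x^{c(w)-1}=\frac1m\binom{x-1}{m-1}
\]
for each factor, where $c(w)$ is the number of cycles. The result is (\ref{CS}). \qed

\begin{thebibliography}{99}
\bibitem{Witten} E.~Witten, \emph{Phases of $N=2$ theories in two dimensions}, hep-th/9301042.
\bibitem{IS} K.~Intriligator and N.~Seiberg, \emph{Aspects of 3d $\mathcal N=2$ Chern-Simons-matter theories}, arXiv:1305.1633.
\bibitem{Smilga} A.~V.~Smilga, \emph{Witten index in $\mathcal N=1$ and $\mathcal N=2$ SYMCS theories with matter}, arXiv:1308.5951.
\bibitem{BFKX} M.~Bullimore, A.~E.~V.~Ferrari, H.~Kim and G.~Xu, \emph{The twisted index and topological saddles}, arXiv:2007.11603.
\bibitem{GPZ} W.~Gu, D.~Pei and M.~Zhang, \emph{On phases of 3d $\mathcal N=2$ Chern-Simons-matter theories}, arXiv:2105.02247.
\bibitem{CK} C.~Closset and O.~Khlaif, \emph{On the Witten index of 3d $\mathcal N=2$ unitary SQCD with general CS levels}, arXiv:2305.00534.
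\bibitem{SZ} E.~Sharpe and H.~Zhang, \emph{Decomposition squared}, arXiv:2405.12269.
\bibitem{HMSZ} I.~Huq-Kuruvilla, L.~Mihalcea, E.~Sharpe and H.~Zhang, \emph{Quantum K-theory levels in physics and math}, arXiv:2507.00116.
\bibitem{MPS} J.~Manschot, B.~Pioline and A.~Sen, \emph{Wall crossing from Boltzmann black hole halos}, arXiv:1011.1258.
\bibitem{RSW} M.~Reineke, J.~Stoppa and T.~Weist, \emph{MPS degeneration formula for quiver moduli and refined GW/Kronecker correspondence}, arXiv:1110.4847.
\bibitem{BMP} G.~Beaujard, S.~Mondal and B.~Pioline, \emph{Quiver indices and Abelianization from Jeffrey-Kirwan residues}, arXiv:1907.01354.
\bibitem{Martin} S.~Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, math/0001002.
\bibitem{HKR} M.~Hopkins, N.~Kuhn and D.~Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000) 553.
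\bibitem{Bernstein} D.~N.~Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975) 183.
\bibitem{HS} B.~Huber and B.~Sturmfels, \emph{A polyhedral method for solving sparse polynomial systems}, Math. Comp. 64 (1995) 1541.
\bibitem{tD} T.~tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987, chapter IV.
\bibitem{Viro} O.~Viro, \emph{Some integral calculus based on Euler characteristic}, Lecture Notes in Math. 1346 (1988) 127.
\bibitem{Schapira} P.~Schapira, \emph{Operations on constructible functions}, J. Pure Appl. Algebra 72 (1991) 83.
\bibitem{DW} R.~Dijkgraaf and E.~Witten, \emph{Topological gauge theories and group cohomology}, Commun. Math. Phys. 129 (1990) 393.
\bibitem{FJR} H.~Fan, T.~Jarvis and Y.~Ruan, \emph{A mathematical theory of the gauged linear sigma model}, arXiv:1506.02109.
\bibitem{Rodland} E.~A.~R\o dland, \emph{The Pfaffian Calabi-Yau, its mirror, and their link to the Grassmannian $G(2,7)$}, math/9801092.
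\bibitem{HT} K.~Hori and D.~Tong, \emph{Aspects of non-abelian gauge dynamics in two-dimensional $\mathcal N=(2,2)$ theories}, hep-th/0609032.
\bibitem{ARW} O.~Aharony, S.~S.~Razamat and B.~Willett, \emph{From 3d duality to 2d duality}, arXiv:1710.00926.
\bibitem{HLY} C.~Hwang, S.~Lee and P.~Yi, \emph{Holonomy saddles and supersymmetry}, arXiv:1801.05460.
\end{thebibliography}

\end{document}
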